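\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{The Large $N$ Master Field\\ beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aref'eva and Volovich showed, order by order in the coupling, that the large $N$ limit of a quantum matrix field is given by the solution of the Yang--Feldman equation in the Boltzmannian Fock space. We prove this for the exact Heisenberg fields. For polynomial multi-matrix models with a cutoff it holds as long as the master field stays bounded. For a scalar matrix field on a spatial lattice of any dimension it holds for all times and all positive couplings, with error $O(1/N)$. For the $\phi^4$ theory in two-dimensional Minkowski space-time it holds without ultraviolet cutoff, with error $N^{-1+o(1)}$, under an explicit condition on the coupling function which does not involve $N$. Bounded observables converge in operator norm on states with a bounded number of incoming quanta.
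\end{abstract}

\section{Introduction}

Planar diagrams dominate matrix field theories at large $N$ \cite{tH}, and Witten \cite{Wit} proposed that their sum is described by a single master field. Free operator algebras provide a language for such a field \cite{Haan,Voi,GG,Doug}.

An explicit prescription was found by Aref'eva and Volovich \cite{AV} and is the main result presented in \cite{A}. One keeps the Yang--Feldman equation of the matrix theory and quantizes the in-field by the rule $b(f)b^*(g)=\langle f,g\rangle$. Each Taylor coefficient in the coupling of a Wightman function then converges to the corresponding coefficient for the master field. At finite $N$ the series is expected to diverge, so this does not determine the limit at any nonzero coupling. The existence of the interacting master field as an operator is also left open.

Hamiltonian master fields were developed on a formal level in \cite{Yaffe,HS}. The non-perturbative theorems concern Euclidean models. They include multi-matrix integrals \cite{GM,GS}, two-dimensional Yang--Mills theory \cite{Levy} and strongly coupled lattice gauge theory \cite{Ch}. At $N=\infty$, Euclidean planar series \cite{tH2} and singular stochastic equations with free noise \cite{CHP} have been controlled. For real-time quantum dynamics we know of no proof of the limit outside solvable cases, such as the singlet sector of one matrix \cite{BIPZ}. In real time there is no probability measure, the limiting state is not a trace, and the energy does not bound the largest eigenvalue uniformly in $N$.

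In this paper we remove the restriction to perturbation theory. Theorem 1 reduces the large $N$ limit to a norm bound on the master field. Theorem 2 supplies this bound on a spatial lattice for all times and all confining polynomial interactions. Theorem 3 treats the continuum theory in two dimensions.

Some of our tools are familiar from other problems. Control by the number operator is standard in classical and mean field limits \cite{Hepp}. Polar decomposition of deformed creation operators was used for the $q$-relations in \cite{JSW,DN}. Balancing a logarithmic Lipschitz constant against a power gain goes back to Yudovich \cite{Yud}. Random matrices and Fock space operators have recently been related in \cite{BKNPW}, and matrices with fermionic entries are studied in \cite{Sh}.

Section 2 compares the free fields. Section 3 contains the general theorem, and Sections 4 and 5 apply it to the lattice and to the continuum.

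\section{Free Master Field at Finite $N$}

\subsection{Commutation Relations}

Let $\hh$ be a separable Hilbert space, with inner product antilinear in the first argument. The Boltzmannian Fock space is $\Gamma=\bigoplus_{n\ge0}\hh^{\otimes n}$, with vacuum $\Omega$ and state $\omega(y)=\langle\Omega,y\Omega\rangle$. Put
$$b^*(f)\xi=f\otimes\xi,\qquad \Phi(f)=b(f)+b^*(f),\qquad \|\Phi(f)\|\le2\|f\|.$$

Let $\cF$ be the Bose Fock space over $\hh\otimes\mathbb C^N\otimes\mathbb C^N$, with vacuum $|0\rangle$, number operator $\cN$ and relations $[a_{ij}(f),a^*_{kl}(g)]=\delta_{ik}\delta_{jl}\langle f,g\rangle$. We regard a matrix with operator entries as one operator on $K=\mathbb C^N\otimes\cF$. The free Hermitian matrix field is
$$X(f)=A(f)+A^*(f),\qquad A(f)=N^{-1/2}\sum_{i,j}e_{ij}\otimes a_{ij}(f).$$
It is the field of \cite{A} divided by $\sqrt N$. We write $\tr=N^{-1}\Tr$ for the normalized trace over $\mathbb C^N$ and put $E(B)=1\otimes\tr B$. The map $E$ is a contraction and commutes with left and right multiplication by operators on $\cF$. Finally, $K_n$ is the $n$-particle part of $K$, and $\Pi_n$ is the projection onto $\cN\le n$.

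The canonical relations give
\begin{equation}\label{AA}
A(f)A^*(g)=\langle f,g\rangle+\frac1N\sum_{i,j,k}e_{ik}\otimes a^*_{kj}(g)a_{ij}(f).
\end{equation}
Define ${\bf A}_n:\hh\otimes K_n\to K_{n+1}$ by ${\bf A}_n(f\otimes\xi)=A^*(f)\xi$. Then (\ref{AA}) reads
\begin{equation}\label{JM}
{\bf A}_n^*{\bf A}_n=1+\frac1N\sum_{p=1}^n\sigma_p ,
\end{equation}
where $\sigma_p$ exchanges the leading factor $\hh\otimes\mathbb C^N$ with the first two factors of the $p$-th particle. The sum is a Jucys--Murphy element and has norm at most $n$. Thus the Boltzmannian relation holds on all of $K_n$ with error $n/N$.

\subsection{Identification of the Fock Spaces}

Let $N\ge2$ and $N_0=\lfloor N/2\rfloor$. If $W$ is a graded Hilbert space, operators on $\Gamma$ act on the first factor of $\Gamma\otimes W$, and $\cN,\Pi_n$ refer there to the total degree. For a weight $w=\cN+w_0$ with $w_0\ge1$, put $|y|_w=\max(\|y\|,\|wyw^{-1}\|)$.

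\medskip
{\bf Lemma 1.} {\it There are a graded space $W$ with $W_0=K_0$ and a degree preserving map $J:\Gamma\otimes W\to K$ with the following properties. It is unitary in degrees $\le N_0$, it vanishes in higher degrees, and $J(\Omega\otimes\xi)=\xi$ for $\xi\in K_0$. For $f\in\hh$ and every operator $y$ on $\Gamma$,}
\begin{align}
\|(X(f)J-J\Phi(f))w^{-1}\|&\le 5\|f\|/N,\label{Ja}\\
\|(E(JyJ^*)J-\omega(y)J)w^{-1}\|&\le 6|y|_w/N.\label{Jb}
\end{align}

{\it Proof.} By (\ref{JM}), for $n<N_0$ the operator $S_n={\bf A}_n({\bf A}_n^*{\bf A}_n)^{-1/2}$ is an isometry and $\|{\bf A}_n-S_n\|\le n/N$. For $1\le n\le N_0$ let $W_n$ be the orthogonal complement of the range of $S_{n-1}$ in $K_n$. Iterating $K_n=W_n\oplus S_{n-1}(\hh\otimes K_{n-1})$ identifies $K_n$ with $\bigoplus_j\hh^{\otimes j}\otimes W_{n-j}$. This defines $J$, with $W=\bigoplus_{n\le N_0}W_n$. In degrees $n<N_0$ it carries $b^*(f)$ to $S_n(f\otimes\cdot)$.

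In degree $n$ the norm of $A^*(f)J-Jb^*(f)$ is at most $n\|f\|/N$ for $n<N_0$, at most $\sqrt{3/2}\,\|f\|$ for $n=N_0$, and zero above. The norm of $A(f)J-Jb(f)$ is at most $n\|f\|/N$ for $n\le N_0$, at most $\|f\|$ for $n=N_0+1$, and zero above. Each operator shifts the degree by a fixed amount, so (\ref{Ja}) follows.

Let $Q=1-|\Omega\rangle\langle\Omega|$. On $K_n$, $1\le n\le N_0$, we have
$$JQJ^*=S_{n-1}S_{n-1}^*\le2{\bf A}_{n-1}{\bf A}_{n-1}^*=2\sum_\alpha A^*(f_\alpha)A(f_\alpha),$$
where $f_\alpha$ is an orthonormal basis of $\hh$. Hence $E(JQJ^*)\le2\cN/N^2$, and $Y=Qw^{-1}J^*$ satisfies $E(Y^*Y)\le2/N^2$. For $y_0=y-\omega(y)$ we have $(1-Q)y_0(1-Q)=0$, so
$$Jy_0w^{-1}J^*=Y^*(wy_0w^{-1})J^*+J(1-Q)y_0Y .$$
The Schwarz inequality $\|E(Y^*Z)\|\le\|E(Y^*Y)\|^{1/2}\|Z\|$, its adjoint, and $|y_0|_w\le2|y|_w$ give (\ref{Jb}). $\square$

\section{Master Field for Interacting Matrix Fields}

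\subsection{The Yang--Feldman Equation}

Let space be a set $\Sigma$ with a finite measure $\mu$. Write $z=(t,x)\in[0,T]\times\Sigma$ and $dz=dt\,\mu(dx)$. Take measurable vectors $f_{a,z}\in\hh$, $a=1,\dots,r$, with $\langle f_{a,z},f_{b,z}\rangle$ real. The in-fields and the retarded function are
$$X_a(z)=X(f_{a,z}),\quad \phi^{in}_a(z)=\Phi(f_{a,z}),\quad
\Delta_{ab}(z,z')=-2\,{\bf 1}_{t>t'}\operatorname{Im}\langle f_{a,z},f_{b,z'}\rangle .$$
At fixed $z$ all entries of $X_1(z),\dots,X_r(z)$ commute. The interaction, in the interaction picture, is
\begin{equation}\label{V}
V(t)=N^2\int v_z(X(z))\,\mu(dx),\qquad v_z(Y)=\tr P_z(Y)+\beta_z(\tr Y_1)^2 .
\end{equation}
Here $P_z$ is a self-adjoint noncommutative polynomial, $\beta_z$ is real, and both are measurable in $z$. The double trace will be needed for Wick ordering. The current is
$$j_{a,z}(Y)={\cal D}_aP_z(Y)+2\beta_z\delta_{a1}E(Y_1),$$
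where ${\cal D}_a$ is the cyclic derivative, so that $dv_z=\sum_a\tr(j_{a,z}\,dY_a)$. For operators on $\Gamma$ we always read $\omega$ in place of $E$. The master field is defined by
\begin{equation}\label{YF}
\phi_a(z)=\phi^{in}_a(z)-\sum_b\int\Delta_{ab}(z,z')\,j_{b,z'}(\phi(z'))\,dz' .
\end{equation}

We fix $T$, $r$, the degree of $P_z$ and a constant $\kappa$. All other data may depend on $N$. We assume that there are numbers $R,L\ge1$ such that
\begin{enumerate}
\item[(i)] $\sum_b\int|\Delta_{ab}(z,z')|\,\mu(dx')\le\kappa|t-t'|$;
\item[(ii)] $|\beta_z|\le L$, and the coefficients of degree $k$ in $P_z$ are bounded by $LR^{2-k}$;
\item[(iii)] $\|f_{a,z}\|\le R$, and (\ref{YF}) has a self-adjoint solution with $\|\phi_a(z)\|\le R$;
\item[(iv)] $\mu(\Sigma)\le N^{O(1)}$, $R=N^{o(1)}$ and $L=o(\log^2N)$.
\end{enumerate}
Condition (iv) is automatic when the data do not depend on $N$. We call a quantity {\it negligible} if it is $O(N^{-p})$ for every $p$, uniformly in the space-time points.

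To include the continuum we allow a slightly different interaction $V^\sharp(t)$. We require that $\|(V^\sharp(t)-V(t))(\cN+1)^{-q}\|$ be negligible for a fixed positive integer $q\ge\frac12\deg P_z$. Outside Section 5 one has $V^\sharp=V$. Let $U(t)$ be any unitary solution of the Schr\"odinger equation on $\cF$, in the sense that
\begin{equation}\label{U}
U(t)^*\xi=\xi+i\int_0^tU(s)^*V^\sharp(s)\xi\,ds,\qquad \xi\in D(\cN^q).
\end{equation}
The Heisenberg field is $M_a(z)=U(t)^*X_a(z)U(t)$.

An {\it observable} $B$ is a fixed finite expression built from operators $u(M_a(z))$, $u\in\mathbb C+C_c^\infty(\mathbb R)$, by sums, products and the map $E$. Its {\it master value} $y$ is the same expression with $\phi,\omega$ in place of $M,E$.

\medskip
{\bf Theorem 1.} {\it Assume (i)--(iv). For every observable $B$ there is a constant $C$ such that, for all large $N$ and all $n\le\frac12\sqrt N$,
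\begin{equation}\label{main}
\|(BJ-Jy)\Pi_n\|\le C(n+1)\frac{(Re^{\sqrt L})^C}{N}.
\end{equation}
In particular $\langle0|\tr B|0\rangle=\omega(y)+O(N^{-1+o(1)})$. The error is $O(1/N)$ if $R$ and $L$ are bounded.}

\medskip
Since observables may contain several traces, this includes large $N$ factorization. The state $U(t)|0\rangle$ typically has of order $N^2$ quanta, far outside the range of Lemma 1. We therefore apply the lemma in the Heisenberg picture. We first truncate the interaction at large eigenvalues and compare the two Yang--Feldman equations. Then we show that the truncation has a negligible effect.

\subsection{Truncated Interaction}

Fix a real $\theta\in C_c^\infty(\mathbb R)$ with $\theta(\lambda)=\lambda$ on $[-2,2]$. Write $\theta(\lambda)=\int\hat\theta(s)e^{is\lambda}ds$ and $\theta_R(\lambda)=R\theta(\lambda/R)$. Let $\wt V$ be given by (\ref{V}) with $\wt v_z(Y)=v_z(\theta_R(Y_1),\dots,\theta_R(Y_r))$ in place of $v_z$. The corresponding current is
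$$F_{a,z}(Y)=\int ds\,is\,\hat\theta(s)\int_0^1d\sigma\;
e^{i\sigma sY_a/R}\,j_{a,z}(\theta_R(Y))\,e^{i(1-\sigma)sY_a/R}.$$
This formula defines a bounded self-adjoint operator for arbitrary self-adjoint $Y_a$. If all $\|Y_a\|\le R$, then $F_{a,z}(Y)=j_{a,z}(Y)$. So $\phi$ also solves (\ref{YF}) with $F$ in place of $j$.

By (ii) and the Fourier representation of $\theta_R$, the current has the following form.
\begin{itemize}
\item[$(*)$] $F_{a,z}(Y)$ is $LR$ times an integral of words of bounded length in the factors $e^{isY_b/R}$ and $E(e^{isY_b/R})$. Every absolute moment of the integrating measure in the variables $s$ is bounded uniformly in $N$ and $z$.
\end{itemize}
By the Dyson expansion, the $k$-th derivative of $e^{isY}$ with respect to bounded self-adjoint perturbations of $Y$ has norm at most $|s|^k$. Hence the $k$-th derivative of $F$, $k\ge1$, has norm at most $C_kL$.

If a bounded function satisfies $\eta(t)\le\eta_0+C\kappa L\int_0^t(t-s)\eta(s)ds$ with $\eta_0\ge0$, iteration gives
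\begin{equation}\label{Gr}
\eta(t)\le\eta_0\cosh(t\sqrt{C\kappa L})\le G\eta_0,\qquad G=e^{C_1\sqrt L}=N^{o(1)}.
\end{equation}
We choose $C_1$ large enough for all uses below. By (i) and Picard iteration, the truncated Yang--Feldman equation has a unique solution at bounded distance from its in-field. A bounded change of the in-field changes this solution by at most $G$ times as much, in the supremum of the operator norm.

The operator $\wt V(t)$ is bounded. Let $\wt U$ solve $i\partial_t\wt U=\wt V\wt U$, $\wt U(0)=1$. For each integer $k\ge1$ we claim that
\begin{equation}\label{num}
\|(\cN+1)^k\wt U(t)(\cN+1)^{-k}\|\le N^{O(1)}.
\end{equation}
At fixed $z$, the function $\wt v_z(X(z))$ depends on at most $rN^2$ oscillator coordinates, and its derivatives of each order are bounded by $N^{O(1)}$. Its $l$-fold commutator with $\cN$ is a sum of $N^{O(1)}$ such derivatives, each multiplied by a monomial of degree at most $l$ in coordinates and momenta. Thus $\|{\rm ad}^l_\cN(\wt V)(\cN+1)^{-l/2}\|\le N^{O(1)}$. If $\lambda$ is a large enough power of $N$, the operator
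$$(\cN+\lambda)^k\wt V(\cN+\lambda)^{-k}-\wt V=\sum_{l=1}^k\binom kl{\rm ad}_\cN^l(\wt V)(\cN+\lambda)^{-l}$$
has norm at most $1$. Then $\|(\cN+\lambda)^k\wt U(t)(\cN+\lambda)^{-k}\|\le e^T$, which gives (\ref{num}).

For $t'<t$ the canonical relations give
$$i[\wt V(t'),X_a(z)]=-\sum_b\int\Delta_{ab}(z,z')F_{b,z'}(X(z'))\,\mu(dx')$$
on the core $\bigcap_kD(\cN^k)$, which $\wt U$ preserves. Conjugating with $\wt U(t')$ and integrating, we find that $\wt M_a(z)=\wt U(t)^*X_a(z)\wt U(t)$ satisfies
\begin{equation}\label{YFN}
\wt M_a(z)=X_a(z)-\sum_b\int\Delta_{ab}(z,z')F_{b,z'}(\wt M(z'))\,dz' .
\end{equation}
We write $\wt B$ for the observable $B$ with $\wt M$ in place of $M$. The estimates below also hold when a function $u$ is replaced by $u(\cdot/R)$.

\subsection{Comparison with the Master Field}

Conjugation by $e^{i\tau\cN}$ preserves $\omega$ and changes $\phi^{in}$ by at most $2R|\tau|$. It therefore changes $\phi$ by at most $2RG|\tau|$, so $\|[\cN,\phi_a(z)]\|\le2RG$. With the weight $w=\cN+2G$ this yields
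\begin{equation}\label{wexp}
|e^{is\phi_a(z)}|_w\le1+R|s| .
\end{equation}

Put $\delta(B,y)=\|(BJ-Jy)w^{-1}\|$. We use three rules:
\begin{align*}
\delta(B_1B_2,y_1y_2)&\le\|B_1\|\,\delta(B_2,y_2)+\delta(B_1,y_1)\,|y_2|_w,\\
\delta(E(B),\omega(y))&\le\delta(B,y)+6|y|_w/N,\\
\delta(e^{is\wt M},e^{is\phi})&\le|s|(1+R|s|)\,\delta(\wt M,\phi).
\end{align*}
The first is immediate. The second follows from (\ref{Jb}) and the identity $E(B)Jw^{-1}=E(BJw^{-1}J^*)J$. The third follows from (\ref{wexp}) and
$$e^{is\wt M}J-Je^{is\phi}=i\int_0^se^{i(s-s')\wt M}(\wt MJ-J\phi)e^{is'\phi}ds' .$$
Here $\wt MJ$ is bounded, because $XJ$ and $\wt M-X$ are bounded.

Applying the rules to $(*)$ gives
$$\delta(F_{a,z}(\wt M(z)),F_{a,z}(\phi(z)))\le CL\Big(\max_b\delta(\wt M_b(z),\phi_b(z))+\frac RN\Big),$$
where $C$ does not depend on $G$. Now compare (\ref{YFN}) with (\ref{YF}). By (\ref{Ja}), (i) and (\ref{Gr}), we get $\delta(\wt M_a(z),\phi_a(z))\le6RG/N$. The Fourier representation of $u$ and the three rules then give $\delta(\wt B,y)\le CR^CG/N$. Consequently
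\begin{equation}\label{comp}
\|(\wt BJ-Jy)\Pi_n\|\le CR^CG\,(n+2G)/N .
\end{equation}

\subsection{Large Eigenvalues}

The interaction has size $N^2$, so an error $1/N$ is not small enough to remove the truncation. We need a much stronger bound on large eigenvalues.

Let $\nu=\min(\cN,N)$, and let $\alpha_\tau$ be conjugation by $e^{i\tau\nu}$. Then
$$\alpha_\tau X(f)-X(f)=(e^{i\tau}-1)A^*(f)\Pi_{N-1}+\mbox{h.c.}$$
By (\ref{JM}) this operator is bounded, and its $\tau$-derivatives of positive order have norm at most $3\|f\|$. Since $\alpha_\tau$ commutes with $E$, the field $\alpha_\tau\wt M$ solves (\ref{YFN}) with in-field $\alpha_\tau X$. The linearized equation has an inverse of norm at most $G$. By the implicit function theorem, $\alpha_\tau\wt M-X$ is smooth in $\tau$.

Let $m_k$ be the supremum of the norm of its $k$-th derivative. Differentiating the equation gives
$$m_k\le G\Big(3R+C_kL\sum_{l\ge2}\ \sum_{k_1+\dots+k_l=k}m_{k_1}\cdots m_{k_l}\Big),\qquad k_i\ge1 .$$
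By induction $m_k\le N^{o(1)}$. Hence each derivative of $\alpha_\tau\wt B$ is bounded by $N^{o(1)}$.

The function $\alpha_\tau\wt B$ is $2\pi$-periodic. Its $l$-th Fourier coefficient is the part of $\wt B$ that changes $\nu$ by $l$, and it has norm at most $N^{o(1)}|l|^{-k}$ for every $k$. Therefore
\begin{equation}\label{loc}
\|(1-\Pi_{n+N^{1/4}})\wt B\,\Pi_n\|\ \mbox{ is negligible, uniformly in } n\le N/2 .
\end{equation}

Take a smooth function $0\le\chi\le1$ which vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$. By (iii), $\chi(\phi_a(z)/R)=0$. So (\ref{comp}) gives
$$\|\chi(\wt M_a(z)/R)\,\Pi_{2\sqrt N}\|\le N^{-1/2+o(1)}.$$
Consider a product of $p$ factors $\chi(\wt M_a(z)/R)$ applied to $\Pi_{\sqrt N}$. By (\ref{loc}) we may insert $\Pi_{2\sqrt N}$ between the factors at negligible cost. Thus, for every $p$,
\begin{equation}\label{tail}
\|\chi(\wt M_a(z)/R)^p\,\Pi_{\sqrt N}\|\le C_pN^{-p/3}.
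\end{equation}

\subsection{Removal of the Truncation}

Let $\xi\in\cF$ be a unit vector with at most $\sqrt N$ particles, and put $\xi_t=\wt U(t)\xi$. Let $I_z$ be the projection in $\cF$ onto the event that some matrix $X_a(z)$ has norm greater than $2R$. Since $I_z\le\sum_a\Tr\chi(X_a(z)/R)^{2p}$, estimate (\ref{tail}) gives
$$\|I_z\xi_t\|^2\le\sum_{a,i}\|\chi(\wt M_a(z)/R)^p\,e_i\otimes\xi\|^2\le rC_p^2N^{1-2p/3}.$$
So $\|I_z\xi_t\|$ is negligible. The multiplication operator $v_z-\wt v_z$ vanishes off this event. Hence
$$\|(v_z-\wt v_z)\xi_t\|^2\le\|I_z\xi_t\|\,\|(v_z-\wt v_z)^2\xi_t\|,$$
and the last factor is $N^{O(1)}$ by (\ref{num}). Using (iv), (\ref{num}) and the assumption on $V^\sharp$, we conclude that $\|(V^\sharp(t)-\wt V(t))\xi_t\|$ is negligible.

The curve $\xi_t$ is absolutely continuous in $D(\cN^q)$. For $\Xi=U(t)^*\wt U(t)$, equation (\ref{U}) therefore gives
$$\Xi\xi-\xi=i\int_0^tU(s)^*(V^\sharp(s)-\wt V(s))\xi_s\,ds .$$
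So $(\Xi-1)\Pi_{\sqrt N}$ is negligible, and by unitarity so is $(\Xi^*-1)\Pi_{\sqrt N}$.

We have $u(M_a(z))=\Xi u(\wt M_a(z))\Xi^*$. By (\ref{loc}) and induction on the expression $B$, there is a number $k$ such that
\begin{equation}\label{repl}
\|(B-\wt B)\Pi_{\sqrt N-kN^{1/4}}\|\ \mbox{ is negligible.}
\end{equation}
Together with (\ref{comp}) this proves (\ref{main}). The statement about vacuum expectations is the case $n=0$. $\square$

\subsection{Multi-Matrix and Gauge Models}

Let $\Sigma$ be one point, and take $f_{a,t}=2^{-1/2}e^{it}f_a$ with orthonormal $f_a$. Any single-trace polynomial potential is the oscillator potential plus an interaction (\ref{V}). Equation (\ref{YF}) is then a polynomial differential equation in the Banach algebra of bounded operators on $\Gamma$. It has a unique maximal solution on an interval $[0,T_*)$ with $T_*>0$, and Theorem 1 applies with error $O(1/N)$ for every $T<T_*$. This covers $U(N)$ Yang--Mills theory in the temporal gauge, restricted to finitely many Fourier modes, at any coupling.

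\section{Master Field on a Spatial Lattice}

\subsection{The Model}

Let $\Sigma$ be a periodic cubic lattice of any fixed dimension, with counting measure. The number of sites may grow like any power of $N$. Let $\varepsilon=(-\nabla^2+m^2)^{1/2}$ on $\hh=\ell^2(\Sigma)$, with $m>0$, and put $f_{t,x}=(2\varepsilon)^{-1/2}e^{it\varepsilon}\delta_x$. The interaction is switched on at $t=0$, and the Hamiltonian is
\begin{equation}\label{Hlat}
H(t)=H_0+N\gamma(t)\sum_x\Tr P(X(0,x)).
\end{equation}
Here $\gamma>0$ is a $C^1$ function on $[0,\infty)$. The real polynomial $P$ has degree $2l\ge2$ and positive leading coefficient, and it need not be convex. The form domain of $H(t)$ is constant, so the propagator exists \cite{Kis}. In the interaction picture it satisfies (\ref{U}). With three space dimensions and $P(\lambda)=\lambda^4/4$, this is the lattice version of the scalar model of \cite{AV,A}.

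\medskip
{\bf Theorem 2.} {\it The master field exists for all $t\ge0$. On each interval $[0,T]$ it is bounded independently of the size of the lattice, and (\ref{main}) holds with right side $C(n+1)/N$. If $\gamma$ is constant, the Wightman functions themselves converge:}
\begin{equation}\label{W}
\langle0|\tr\big(M(z_1)\cdots M(z_k)\big)|0\rangle=\omega\big(\phi(z_1)\cdots\phi(z_k)\big)+O(1/N).
\end{equation}

\subsection{Global Existence}

Equation (\ref{YF}) is equivalent to
$$\ddot\phi_x=-(\varepsilon^2\phi)_x-\gamma P'(\phi_x)$$
with the initial data of $\phi^{in}$, which are bounded uniformly in $\Sigma$. Local existence and uniqueness are standard, so it suffices to find an a priori bound. The operator-valued energy is not conserved, because $\phi_x$ and $\pi_x=\dot\phi_x$ do not commute. We estimate it together with their commutator.

Add a constant to $P$ so that $P(\lambda)\ge c_0(1+|\lambda|)^{2l}$ with $c_0>0$. Put
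$${\cal E}_x=\tfrac12\pi_x^2+\gamma P(\phi_x),\quad Q_x=[\phi_x,\pi_x],\quad
\eta=\max_x\|{\cal E}_x\|^{1/l},\quad\zeta=\max_x\|Q_x\| .$$
Both terms of ${\cal E}_x$ are positive. Hence $(1+\|\phi_x\|)^2\le C\eta$ and $\|\pi_x\|^2\le2\eta^l$. The nonlinearity drops out of $\dot Q_x=-[\phi_x,(\varepsilon^2\phi)_x]$, so $\dot\zeta\le C\eta$ almost everywhere. Next,
$$\dot{\cal E}_x=-\tfrac12\{\pi_x,(\varepsilon^2\phi)_x\}+\dot\gamma P(\phi_x)
+\gamma\Big(\frac d{dt}P(\phi_x)-\tfrac12\{\pi_x,P'(\phi_x)\}\Big).$$
In the last bracket, move $\pi_x$ to the left in every monomial. The ordered terms cancel. What remains is a linear combination of terms $\phi_x^iQ_x\phi_x^j$ with $i+j\le2l-2$. Thus $\|\dot{\cal E}_x\|\le C(\eta^l+\eta^{l-1}\zeta)$, and we obtain the linear system
$$\dot\eta\le C(\eta+\zeta),\qquad\dot\zeta\le C\eta .$$
The constants on $[0,T]$ do not depend on the size of $\Sigma$. This proves global existence and condition (iii).

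The retarded function is the kernel of $\varepsilon^{-1}\sin((t-t')\varepsilon)$. Its power series gives (i), since the norm of $\varepsilon^2$ on $\ell^\infty(\Sigma)$ is bounded uniformly in $\Sigma$. Theorem 1 therefore applies with bounded $R$ and $L$.

\subsection{Wightman Functions}

Let $\gamma$ be constant, $M_j=M(z_j)$ and $\xi=e_i\otimes|0\rangle$. We first prove the rough bound
\begin{equation}\label{rough}
\|M_j\cdots M_1\xi\|\le N^{O(1)} .
\end{equation}
In canonical coordinates, $H$ is $\frac12|p|^2$ plus a polynomial of degree $2l$ in $N^{O(1)}$ variables $q_\alpha$, with coefficients bounded by $N^{O(1)}$. After adding a constant of size $N^{O(1)}$ we have $H\ge1+N^{-C}(|p|^2+|q|^{2l})$. Give $q_\alpha$ weight $1$ and $p_\alpha$ weight $l$. We claim that a monomial $Z$ of weight $s$ satisfies $\|Z\psi\|\le N^{O(1)}\|H^s\psi\|$ on Schwartz functions.

For $s\le l$ this follows from the lower bound on $H$. For $s>l$ we can write $Z=Z_1Z_2$ up to terms of lower weight, where $Z_1$ has weight $l$. Then
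$$\|Z_1Z_2\psi\|^2\le N^{C}\langle Z_2\psi,\ Z_2H\psi+[H,Z_2]\psi\rangle .$$
The commutator has weight at most $s-1$, so the claim follows by induction. The group $e^{-itH}$ preserves Schwartz space and the norms $\|H^s\psi\|$. Applying the claim repeatedly to the polynomials $H^sq_\alpha$ gives (\ref{rough}).

Now put $u=\theta_R$, so that $u(\phi)=\phi$ and $\lambda-u(\lambda)=(\lambda-u(\lambda))\chi(\lambda/R)^p$. The expectations in $\xi$ of $M_1\cdots M_k$ and $u(M_1)\cdots u(M_k)$ differ by
$$\sum_j\big\langle(M_j-u(M_j))M_{j-1}\cdots M_1\xi,\ \chi(M_j/R)^p\,u(M_{j+1})\cdots u(M_k)\xi\big\rangle .$$
The first vector is bounded by a fixed power of $N$, by (\ref{rough}). The second is $O(N^{-p/3})$ by (\ref{repl}), (\ref{loc}) and (\ref{tail}). Since $p$ is arbitrary, the difference is negligible, and (\ref{W}) follows from Theorem 1. $\square$

\section{Master Field in Two-Dimensional Space-Time}

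\subsection{The Model}

Let $\hh=L^2(\mathbb R)$ and $\varepsilon=(-\partial_x^2+m^2)^{1/2}$, with $m>0$. For real $h\in C_c^\infty(\mathbb R)$ put $f_{t,h}=(2\varepsilon)^{-1/2}e^{it\varepsilon}h$. The free two-point function and the retarded function are
$$D^+(t,x)=\frac1{2\pi}K_0\big(m\sqrt{x^2-(t-i0)^2}\big),\qquad
\Delta(t,x)=\tfrac12{\bf 1}_{t>|x|}J_0\big(m\sqrt{t^2-x^2}\big),$$
where $K_0$ and $J_0$ denote Bessel functions. Let $g\ne0$ be a bounded real measurable function supported in $[0,T]\times I$, with $I$ a bounded interval. The interaction has no ultraviolet cutoff:
$$V^\sharp(t)=\frac N4\int g(t,x):\!\Tr X(t,x)^4\!:\,dx .$$

Let $U$ be any unitary solution of (\ref{U}) with $q=2$, and put $M(t,h)=U(t)^*X(f_{t,h})U(t)$. Such a solution exists, for instance, when $g$ is piecewise constant in time. On each piece the Hamiltonian is symmetric and commutes with complex conjugation in the Schr\"odinger representation, so it has a self-adjoint extension. For $g\ge0$ one obtains the usual dynamics of Glimm and Jaffe \cite{GJ}. More general time dependence is discussed in \cite{WMB,Sch}.

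We assume the Poincar\'e invariant condition
\begin{equation}\label{small}
\|g\|_1^2\iint|g(z)|\,|g(z')|\,|D^+(z-z')|^4\,dz\,dz'<\Big(\frac2{27}\Big)^4 .
\end{equation}
It holds for a weak coupling in any given region. It also holds for a coupling of any strength acting for a short enough time.

To define the master field, take an even $\rho\in C_c^\infty(\mathbb R)$ with $\rho\ge0$ and $\int\rho=1$. Put $\rho_\Lambda(x)=\Lambda\rho(\Lambda x)$, $f^\Lambda_z=f_{t,\rho_\Lambda(\cdot-x)}$ and $c=\|f_z^\Lambda\|^2=O(\log\Lambda)$. With convolutions taken in $x$, let $\Delta_\Lambda=\rho_\Lambda*\rho_\Lambda*\Delta$. The regularized equation is
\begin{equation}\label{YFL}
\phi_\Lambda(z)=\Phi(f^\Lambda_z)-j_\Lambda[\Delta_\Lambda(z-\cdot)],\qquad
j_\Lambda[k]=\int k\,g\,(\phi_\Lambda^3-2c\phi_\Lambda)\,dz' .
\end{equation}

\medskip
{\bf Theorem 3.} {\it Assume (\ref{small}). For large $\Lambda$ the expansion of (\ref{YFL}) in powers of $g$ converges in operator norm. For each bounded $k$ the limit $j[k]=\lim_{\Lambda\to\infty}j_\Lambda[k]$ exists in norm. Define the master field by
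$$\phi(t,h)=\Phi(f_{t,h})-j[k_{t,h}],\qquad k_{t,h}(z')=\int h(x)\Delta(z-z')\,dx .$$
For every observable $B$ built from the fields $M(t,h)$, and all $n\le\frac12\sqrt N$,
$$\|(BJ-Jy)\Pi_n\|\le(n+1)N^{-1+o(1)} .$$
In particular, for $u_1,\dots,u_k\in C_c^\infty(\mathbb R)$,}
$$\langle0|\tr\prod_{i=1}^ku_i(M(t_i,h_i))|0\rangle=\omega\Big(\prod_{i=1}^ku_i(\phi(t_i,h_i))\Big)+O(N^{-1+o(1)}).$$

The operators $\phi(t,h)$ are bounded. If $u_i(\lambda)=\lambda$ on a large enough interval, the limit is therefore exactly the Wightman function of the master field.

\subsection{Summation of the Yang--Feldman Series}

The Boltzmannian Wick product of $\Phi(f_1),\dots,\Phi(f_s)$ is
\begin{equation}\label{wick}
\sum_{p=0}^sb^*(f_1)\cdots b^*(f_p)\,b(f_{p+1})\cdots b(f_s).
\end{equation}
The relation $b(f)b^*(f')=\langle f,f'\rangle$ expresses an ordinary product as a sum over non-crossing partial pairings with no unpaired point under an arc. Each arc gives an inner product, and the unpaired points give a Wick product.

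Let $j_\Lambda^{(n)}[k]$ be the part of order $n$ in $g$. Up to sign, it is the sum over planar ternary trees with $n$ vertices, and over those pairings of their $2n+1$ leaves in which no arc joins two leaves of the same vertex. Each vertex carries $g$, each of the $n-1$ inner edges carries $\Delta_\Lambda$, and the root carries $k$.

This follows by induction on $n$. In the product of three subtrees, the arcs joining two adjacent leaves of the root sum to $2c\phi_\Lambda$ and cancel the counterterm. An arc joining the outer leaves of the root cannot occur, because the middle subtree has an odd number of leaves.

There are at most $\binom{3n}n\le(27/4)^n$ trees. A pairing is determined by the left ends of its arcs, so each tree has at most $2^{2n+1}$ pairings. The sum (\ref{wick}) has at most $2n+2$ terms.

Fix a tree, a pairing and a term of (\ref{wick}), and integrate over the vertices. The resulting operator acts on the first $s-p$ tensor factors by a Hilbert--Schmidt kernel ${\cal K}_\Lambda$, and as the identity on the others. Its norm is at most $\|{\cal K}_\Lambda\|_{HS}$. The inner product $\langle{\cal K}_\Lambda,{\cal K}_{\Lambda'}\rangle_{HS}$ is an integral over the $2n$ vertices of two copies of the tree. Besides $g$ and $k$, it contains $2n-2$ retarded lines and $2n+1$ mollified lines $D^+$ or $\overline{D^+}$. Every line joins two distinct vertices.

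We use Finner's inequality \cite{Fin}: on a product of probability spaces, $\int\prod|F_e|\le\prod\|F_e\|_4$ if each variable occurs in at most four of the functions $F_e$. For each vertex take the probability measure $|g|\,dz/\|g\|_1$, and let $d$ be the corresponding $L^4$ norm of $D^+(z-z')$. Condition (\ref{small}) says that $\frac{27}2\|g\|_1d<1$. Fix $d'>d$ with $\lambda=\frac{27}2\|g\|_1d'<1$.

The only singularities of $D^+$ and $\Delta$ are logarithms and jumps in the variables $x\pm t$, with smooth coefficients. A translation by $a$ therefore changes them by $O(|a|^{1/4})$ in $L^4_{\rm loc}$. So for $\Lambda'\ge\Lambda$, mollification changes each line by $O(\Lambda^{-1/4})$ in $L^4$. In particular, the mollified lines $D^+$ have norm at most $d'$ for large $\Lambda$. Since $|\Delta_\Lambda|\le\frac12$, we get
$$\|{\cal K}_\Lambda\|_{HS}\le\|k\|_4\,2^{1-n}\|g\|_1^n(d')^{n+1/2}=:\varkappa_n .$$

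Now remove the mollifiers in $\langle{\cal K}_\Lambda,{\cal K}_{\Lambda'}\rangle_{HS}$ one line at a time. Each vertex meets four lines, counting $k$, so Finner's inequality applies at every step. The total change is at most $Cn\Lambda^{-1/4}\varkappa_n^2$, and the final integral does not depend on $\Lambda$ or $\Lambda'$. Hence $\|{\cal K}_\Lambda-{\cal K}_{\Lambda'}\|_{HS}^2\le Cn\Lambda^{-1/4}\varkappa_n^2$. Summing over trees, pairings and terms gives
\begin{equation}\label{series}
\|j^{(n)}_\Lambda[k]\|\le Cn\lambda^n\|k\|_4,\qquad
\|j^{(n)}_\Lambda[k]-j^{(n)}_{\Lambda'}[k]\|\le Cn^2\lambda^n\Lambda^{-1/8}\|k\|_4 .
\end{equation}

Thus the series for $\phi_\Lambda(z)$ converges absolutely and uniformly in $z$, and its sum solves (\ref{YFL}). Every term is self-adjoint and odd in the in-field. We have shown that
\begin{equation}\label{bd}
\|\phi_\Lambda(z)\|\le2\sqrt c+C,\qquad\omega(\phi_\Lambda(z))=0,\qquad
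\|j_\Lambda[k]-j[k]\|\le C\Lambda^{-1/8}\|k\|_4 .
\end{equation}

\subsection{The Limit $N\to\infty$}

We apply Theorem 1 with the auxiliary cutoff
$$\Lambda=\exp\big((\log N)^{3/2}\big).$$
Every negative power of $\Lambda$ is negligible, while $\log\Lambda=o(\log^2N)$. Both properties can be had at once because the field equation is of second order in time, so that (\ref{Gr}) contains $\sqrt L$ and not $L$.

Let $\Sigma$ consist of $I$, with Lebesgue measure and vectors $f_z^\Lambda$, and of one point of measure zero for each test function $h$ in $B$. These points carry the vectors $f_{t,h}$. The Wick theorem for the mollified matrix field $Y=X(f_z^\Lambda)$ gives
$$:\!\tr Y^4\!:\ =\tr Y^4-4c\tr Y^2-2c(\tr Y)^2+(2+N^{-2})c^2 .$$
So the mollified interaction $V$ has the form (\ref{V}), with current $g(Y^3-2cY-cE(Y))$. By (\ref{bd}), $\phi_\Lambda$ solves (\ref{YF}) on $I$. At the extra points the solution is $\Phi(f_{t,h})-j_\Lambda[\rho_\Lambda*k_{t,h}]$, which differs from $\phi(t,h)$ by a negligible amount.

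Condition (i) follows from $\int|\Delta(t,x)|\,dx\le|t|$. By (\ref{bd}), conditions (ii)--(iv) hold with $R=C\sqrt{\log\Lambda}$ and $L=CR^2$.

It remains to estimate $V^\sharp-V$. This is a sum of $O(N^4)$ quartic monomials in Bose creation and annihilation operators, in normal order. Such a monomial, multiplied on the right by $(\cN+1)^{-2}$, has norm at most a constant times the $L^2$ norm of its kernel \cite{GJ}. Here the kernels are bounded by
$$C\Big|\hat g\Big(t,\sum\pm k_i\Big)\Big|\,\Big|1-\prod\hat\rho(k_i/\Lambda)\Big|\prod\varepsilon(k_i)^{-1/2}
\le C\Lambda^{-1/10}\Big|\hat g\Big(t,\sum\pm k_i\Big)\Big|\prod\varepsilon(k_i)^{-2/5}.$$
Since $\varepsilon^{-4/5}\in L^{4/3}(\mathbb R)$, its fourfold convolution is bounded by Young's inequality. Each kernel therefore has $L^2$ norm at most $C\Lambda^{-1/10}\|g(t,\cdot)\|_2$, and $\|(V^\sharp-V)(\cN+1)^{-2}\|$ is negligible.

Theorem 1 now gives the error $(n+1)N^{-1}\exp(C(\log N)^{3/4})$. A master value is a Lipschitz function of the fields in operator norm, so we may replace the regularized master field by $\phi$. $\square$

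\section{Concluding Remarks}

We have shown that the solution of the Yang--Feldman equation in the Boltzmannian Fock space is the large $N$ limit of the exact Heisenberg field in two classes of scalar theories. These are lattice theories at all times and all positive couplings, and the continuum two-dimensional $\phi^4$ theory under condition (\ref{small}).

Several questions are not settled here. The interaction starts at a finite time, and we do not take the adiabatic limit. In the continuum we treat bounded functions of the finite $N$ fields. In three and four dimensions the norm of the regularized field grows like a power of the cutoff, so the choice of $\Lambda$ in Section 5.3 is no longer possible. For gauge fields we have only the result with finitely many modes, a regularization which breaks local gauge invariance. By Theorem 1, that result extends to all times if the corresponding operator Yang--Mills equation has a global solution. We do not know whether it does.

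\end{document}
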